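\documentclass[a4paper,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On distillation of $GHZ$ states from multiparticle $W$ and Dicke states and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many copies of an entangled state can be converted into $GHZ$ states by local operations and classical communication, at a rate limited by the smallest one-party entropy. We show that every $n$-qubit state of the $W$ class gives more than half of this limit, and that an open set of them attains it. The optimal rate of $W_n$ is therefore of order $(\log n)/n$, while the known value is of order $1/n$. Dicke states with many excitations approach the limit, and all symmetric states of qubits give a universal fraction of it. Applications to key distribution, secret sharing and teleportation are presented.
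\end{abstract}
\maketitle

\section{Introduction}

Entangled states of the $W$ class \cite{Dur} and the related Dicke states arise naturally when a few excitations are shared by many modes or atoms. Their properties and applications have been surveyed by Gorbachev and Trubilko \cite{GT}, who ask how these states can be used in full. The protocols collected there work with one copy at a time. For three parties they spend 12 qubits per bit of key and 24 qubits per bit of a shared secret, and the unconditional teleportation needs a special state and non-local recovery operators.

All these tasks are simple with the state $\ket{GHZ}=(\ket{0\dots0}+\ket{1\dots1})/\sqrt2$. It cannot be obtained from one copy of $W$ by local operations and classical communication (LOCC), but it can be distilled from many copies. The rate $R$, which is the number of $GHZ$ states per copy, cannot exceed the entropy of any party \cite{Bennett}. For the $n$-qubit state $W_n$ this gives $R\le H(1/n)\approx(\log n)/n$, where $H$ is the binary entropy and $\log$ has base 2.

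The known schemes stay far from this limit when $n$ is large. Smolin et al \cite{SVW} have obtained $R\ge0.643$ for $W_3$. Entanglement combing \cite{Yang,Streltsov} gives $H(1/n)/(n-1)$. The best value we know for general $n$ follows from the theorem of Vrana and Christandl \cite{VC}:
\begin{equation}\label{VC}
R(W_n)\ge\log\frac{n}{n-1}\approx\frac{1.44}{n}.
\end{equation}
Salek and Winter \cite{SW1,SW2} have extended this theorem to non-interactive protocols with arbitrary local instruments. Their formula contains an optimization which, to our knowledge, has not been carried out for $W_n$. Thus the gap between the evaluated lower and upper bounds grows as $\log n$.

Our purpose is to reduce this gap to a constant. We prove that
\begin{equation}\label{main}
\frac{n}{2(n-1)}H(1/n)\le R(W_n)\le H(1/n).
\end{equation}
The same fraction of the upper bound is reached by every state of the $W$ class, and for an open set of them we find $R$ exactly. For the Dicke state with $m\le n/2$ excitations the ratio of $R$ to the upper bound tends to one as $m$ grows, uniformly in $n$. For all permutation-symmetric states of qubits this ratio is bounded below by an absolute constant.

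The closest earlier work is Ref. \cite{SVW}, where one of three parties measures its system completely and the information gained by the other two is turned into $GHZ$ states. We use the same coding idea for partial measurements, so that every party can measure many times. Repeated weak measurements of $W$ states have been used before by Fortescue and Lo \cite{FL} to produce EPR pairs.

The plan is the following. We begin with a general lower bound on $R$ in terms of a sequence of measurements on one copy. Then we construct such sequences for the $W$ class and for symmetric states. Finally we consider applications and show that the factor $\log n$ is lost if the qubits are measured one by one before any communication.

\section{Properties}

\subsection{Rates and entropies}

\subsubsection{Rate of distillation}

All states below are pure states of $n$ parties. For nonnegative weights $w_i,u_i$ we write
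\[
\bigotimes_i\phi_i^{\,w_i}\to\bigotimes_i\psi_i^{\,u_i}
\]
if, for every $\epsilon>0$ and all large $N$, LOCC transforms $\lfloor Nw_i\rfloor$ copies of each $\phi_i$ into $\lfloor(1-\epsilon)Nu_i\rfloor$ copies of each $\psi_i$, with total error at most $\epsilon$ in trace distance. Such transformations can be composed, tensored and rescaled. The rate $R(\phi)$ is the largest $g$ with $\phi\to GHZ^{\,g}$. If $S_j$ is the entropy of party $j$, then \cite{Bennett}
\begin{equation}\label{cut}
R(\phi)\le\min_jS_j .
\end{equation}

\subsubsection{Entropy of a qubit}

It is convenient to describe a qubit with eigenvalues $p,1-p$ by the determinant $d=p(1-p)$ and to write its entropy as $f(d)=H(p)$. With $r=\sqrt{1-4d}$ one has
\begin{equation}\label{fprime}
f'(d)\ln2=\frac{2\,\mathrm{artanh}\,r}{r}=\int_0^\infty\frac{du}{u^2+u+d}.
\end{equation}
So $f$ is increasing and concave, $f(0)=0$, and $f(d)\ge4d$. We need two more properties:
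\begin{align}
&d^{1/3}f'(d)\ \text{is nondecreasing in } d,\label{F2}\\
&f'(\lambda d)\le f'(d)+\log(1/\lambda),\qquad0<\lambda\le1.\label{F3}
\end{align}
Indeed, the logarithmic derivative of $(1-r^2)^{1/3}r^{-1}\mathrm{artanh}\,r$ with respect to $r$ is
\[
\frac1{1-r^2}\Big[\frac1{\mathrm{artanh}\,r}-\frac{1-r^2/3}{r}\Big].
\]
It is nonpositive because $\sum_{i\ge0} r^{2i+1}/(2i+1)\ge\sum_{i\ge0} r^{2i+1}/3^i$, and (\ref{F2}) follows. The integral in (\ref{fprime}) gives $-d\,f''(d)\ln2\le\int_0^\infty d\,(u+d)^{-2}du=1$, which implies (\ref{F3}). Inserting (\ref{F2}) and (\ref{F3}) into $f(\lambda d)=\lambda\int_0^df'(\lambda u)du$, we also find
\begin{equation}\label{F4}
f(\lambda d)\le\lambda^{2/3}f(d),\qquad
f(\lambda d)\le\lambda\Big(1+\frac14\log\frac1\lambda\Big)f(d).
\end{equation}

\subsection{Measurements as a source of $GHZ$ states}

\subsubsection{One measurement}

Let party $k$ measure with finitely many operators $M_\omega$, and put $M_\omega\ket\phi=\sqrt{p_\omega}\ket{\phi_\omega}$. Outcomes with $p_\omega=0$ are omitted. The entropy of party $j\ne k$ decreases on average by the Holevo information
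\[
\chi_j=S_j(\phi)-\sum_\omega p_\omega S_j(\phi_\omega)\ge0 .
\]
The parties can obtain the same states $\phi_\omega$ and some $GHZ$ states in addition:
\begin{equation}\label{one}
\phi\to GHZ^{\,g}\otimes\bigotimes_\omega\phi_\omega^{\,p_\omega},\qquad g=\min_{j\ne k}\chi_j .
\end{equation}
For three parties and rank-one $M_\omega$ this is the protocol of Ref. \cite{SVW}. We give the proof in the form needed here. For $g=0$ it is enough to measure, so let $0<g'<g$.

We use the Holevo--Schumacher--Westmoreland theorem \cite{HSW}. Draw $2^{\lfloor N'g''\rfloor}$ words of length $N'$ with independent letters distributed as $p$. If $g''<\chi_j$, party $j$ can identify a word $c$ from its part of $\phi_c=\phi_{c_1}\otimes\dots\otimes\phi_{c_{N'}}$ with expected average error tending to zero. Take $g'<g''<g$ and add the errors of the $n-1$ receivers. Discard the badly decoded and the atypical words, and keep the most frequent type (list of letter frequencies). There are only polynomially many types. Hence for every $\lambda>0$ and large $N'$ there is a code $\mathcal C$ of $2^{\lfloor N'g'\rfloor}$ words of one type, within $\lambda$ of $p$, for which every receiver identifies every word with error at most $\lambda$.

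Take $N$ copies, $N'=\lfloor(1-\epsilon)N\rfloor$ and $\lambda\ll\epsilon\min p_\omega$. Party $k$ applies the isometry $\sum_\omega\ket\omega\otimes M_\omega$ to each copy, then measures and announces the type of the register. The state becomes the uniform superposition of $\ket c\ket{\phi_c}$ over a type class $T$. With probability tending to one, every letter occurs in this type at least as many times as in a code word. By appending a common suffix we may then regard $\mathcal C$ as a subset of $T$.

Next party $k$ measures with the operators
\[
Q_\pi=\sqrt{\frac{|T|}{|\mathcal C|\,N!}}\ \sum_{c\in\mathcal C}\ket{\pi c}\bra{\pi c},
\]
where $\pi$ runs over the permutations of the copies. The sum of $Q_\pi^2$ is the identity on $T$. The outcome is announced, and everybody undoes $\pi$. The state is now $|\mathcal C|^{-1/2}\sum_{c\in\mathcal C}\ket c\ket{\phi_c}$.

Each receiver applies the isometry $\sum_c\ket c\otimes\sqrt{\Lambda_c}$, where $\Lambda_c$ is its decoding measurement. Since $\bra{\phi_c}\sqrt{\Lambda_c}\ket{\phi_c}\ge1-\lambda$, it maps $\ket{\phi_c}$ to $\ket c\ket{\phi_c}$ up to a vector of norm $\sqrt{2\lambda}$. Terms with different $c$ are orthogonal in the register of $k$. So the total state is within $(n-1)\sqrt{2\lambda}$ of
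\[
|\mathcal C|^{-1/2}\sum_{c\in\mathcal C}\ket c^{\otimes n}\ket{\phi_c}.
\]
All words have the same type. Each party, controlled by its own copy of $c$, can therefore permute its systems so that $\phi_c$ becomes $\phi_{c_0}$ for one fixed word $c_0$. This leaves $\log|\mathcal C|$ states $GHZ$ in a product with $\phi_{c_0}$, and (\ref{one}) is proved.

\subsubsection{A sequence of measurements}

Consider a finite LOCC procedure on one copy of $\phi$. It is a tree. The node $v$ is reached with probability $p_v$ in the state $\phi_v$, and one party measures there. Local unitaries are allowed between the measurements. Let $G_{kj}$ be the total mean decrease of the entropy of $j$ caused by the measurements of $k$:
\[
G_{kj}=\sum_{v:\ k\ \text{measures at}\ v}p_v\,\chi_j(v).
\]
Then
\begin{equation}\label{tree}
R(\phi)\ge g=\sum_k\min_{j\ne k}G_{kj}.
\end{equation}
The minimum is taken after summation over the nodes. A party that learns little at one stage can thus make up for it at another.

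To prove (\ref{tree}), let party $k$ perform all its measurements at once, on the product of $\lfloor Bp_v\rfloor$ copies of each of its states $\phi_v$. The Holevo information is additive on this product. For $B\to\infty$, Eq. (\ref{one}) replaces the states at these nodes by the states at their children and gives $\min_{j\ne k}G_{kj}$ states $GHZ$. Do this for all $k$ and discard the leaves. Then
\[
\phi\otimes\Gamma\to GHZ^{\,g}\otimes\Gamma,
\]
where $\Gamma$ is the product of $\phi_v^{\,p_v}$ over the internal nodes other than the root.

The catalyst $\Gamma$ is removed in the usual way \cite{DHW}. If the tree has depth $D$, then $\phi^{D}\to\Gamma$, because each level is prepared by stopping the procedure at that level. Using $\Gamma$ successively $L$ times, we get $\phi^{L+D}\to GHZ^{\,Lg}$. The limit $L\to\infty$ gives (\ref{tree}).

\section{Schemes for distillation}

\subsection{States of the $W$ class}

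\subsubsection{Result}

Let $\ket{1_j}$ denote the state in which only qubit $j$ is excited, and consider
\[
\ket\eta=q_0\ket{0\dots0}+\sum_{j=1}^nq_j\ket{1_j},\qquad x_j=|q_j|^2,\qquad s=x_1+\dots+x_n .
\]
This family contains $W_n$ and the $\eta_n(1)$ and zero sum amplitude states of Ref. \cite{GT}. Label the parties so that $0<x_1\le\dots\le x_n$. Qubit $j$ has determinant $d_j=x_j(s-x_j)$. For $i<j$,
\begin{equation}\label{order}
d_j-d_i=(x_j-x_i)(s-x_i-x_j)\ge0,
\end{equation}
so $S_1\le\dots\le S_n$.

\medskip\noindent\textbf{Statement 1.} {\it For every such state
\begin{equation}\label{Wclass}
S_1\ge R(\eta)\ge S_1-\frac{n-2}{2(n-1)}f\big((n-1)x_1^2\big)\ge\frac n{2(n-1)}S_1 .
\end{equation}
If $S_2\ge2S_1$, then $R(\eta)=S_1$.}
\medskip

The first inequality is (\ref{cut}), and the last follows from $(n-1)x_1^2\le d_1$. For $x_j=1/n$ we obtain (\ref{main}). Its lower bound equals
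\[
\frac{\log n}{2(n-1)}+\frac12\log\frac n{n-1}
\]
and exceeds (\ref{VC}) for all $n\ge3$. Some values are
\[
\begin{array}{c|cccc}
n&3&10&100&1000\\\hline
\text{Refs. \cite{SVW,VC}}&0.643&0.152&0.0145&0.00144\\
\text{lower bound in (\ref{main})}&0.689&0.261&0.0408&0.00571\\
H(1/n)&0.918&0.469&0.0808&0.0114
\end{array}
\]
For comparison with the second part of the statement, combing can reach $S_1$ only if $S_n\ge(n-1)S_1$.

\subsubsection{Elementary step}

Local phase shifts make all amplitudes nonnegative. Let party $k$ then measure with
\[
M_\pm=\frac1{\sqrt2}\begin{pmatrix}1&\pm i\sqrt{1-\lambda}\\0&\sqrt\lambda\end{pmatrix},\qquad0\le\lambda\le1 .
\]
Both outcomes have probability $1/2$. They replace $q_k$ by $\sqrt\lambda\,q_k$ and $q_0$ by $q_0\pm i\sqrt{1-\lambda}\,q_k$, and leave the other amplitudes unchanged. So party $k$ can lower its weight $x_k$ by any amount $\delta\le x_k$ with certainty. This transformation is known from Kinta\c s and Turgut \cite{KT}. In optical terms it is the choice of quadrature used in adaptive phase measurement \cite{Wiseman}.

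The step lowers $s$ by $\delta$, so the information gained by $j\ne k$ is
\begin{equation}\label{chi}
\chi_j=\int_0^\delta x_j\,f'\big(x_j(s-u-x_j)\big)\,du ,
\end{equation}
where $x_j$ and $s$ are the values before the step.

\subsubsection{General bound}

The scheme has two stages. First the parties $k=2,\dots,n$ lower their weights to $x_1$, one after another. The integrand of (\ref{chi}) can be written as $d_jf'(d_j)/(s-u-x_j)$, with the current value of $d_j$. Throughout this stage $x_j\ge x_1$, so $d_j\ge d_1$ by (\ref{order}). The function $d\,f'(d)$ is increasing by (\ref{F2}). Hence the integrand is smallest for $j=1$, and the stage contributes to (\ref{tree}) the whole decrease of the entropy of party 1:
\begin{equation}\label{stage1}
S_1-f\big((n-1)x_1^2\big).
\end{equation}

Now all weights are equal to $x_1$. The second stage has $L$ rounds, labelled $i=L,\dots,1$. Put $\delta=x_1/L$. In round $i$ the parties in turn lower their weights from $i\delta$ to $(i-1)\delta$. During this round $x_j\ge(i-1)\delta$ and $d_j\le(n-1)i^2\delta^2$. Since $f'$ is decreasing, for all $k\ne j$ the stage contributes to $G_{kj}$ at least
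\[
\sum_{i=1}^L(i-1)\delta^2f'\big((n-1)i^2\delta^2\big)\ \xrightarrow[L\to\infty]{}\ \int_0^{x_1}xf'\big((n-1)x^2\big)dx=\frac{f\big((n-1)x_1^2\big)}{2(n-1)} .
\]
Summing over the $n$ values of $k$ and adding (\ref{stage1}), we obtain (\ref{Wclass}).

\subsubsection{Exact rate}

Let $S_2\ge2S_1$. Concavity of $f$ gives $d_j\ge2d_1$ for $j\ge2$. Since $d_j/d_1\le x_j/x_1$, also $x_j\ge2x_1$.

In this scheme party 1 never measures. The others lower their weights to zero in $L$ rounds, party $k$ by $x_k/L$ in each round. For $L\to\infty$ the weights follow the path
\[
x_1(\tau)=x_1,\qquad x_j(\tau)=\tau x_j\quad(j\ge2),\qquad 0\le\tau\le1 .
\]
With $y=s-x_1$ the determinants along it are $d_1(\tau)=\tau x_1y$ and $d_j(\tau)=\tau x_j[x_1+\tau(y-x_j)]$. By (\ref{chi}) and Fatou's lemma, for $k\ge2$ and $j\ne k$,
\[
\liminf_{L\to\infty}G_{kj}\ge x_kI_j,\qquad I_j=\int_0^1x_j(\tau)f'\big(d_j(\tau)\big)d\tau .
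\]
Directly, $I_1=S_1/y$. For $j\ge2$ we use $S_j=\int_0^1f'(d_j)\dot d_j\,d\tau$ and $2y\tau x_j-\dot d_j=x_j(2\tau x_j-x_1)$. They give
\[
2yI_j-S_j=x_j\int_0^1(2\tau x_j-x_1)\,\tau^{-2/3}\,w(\tau)\,d\tau,\qquad w(\tau)=\tau^{2/3}f'\big(d_j(\tau)\big).
\]
Both $d_j(\tau)$ and $\tau^2/d_j(\tau)$ increase with $\tau$, so $w$ is nondecreasing by (\ref{F2}). The factor $2\tau x_j-x_1$ changes sign once, at $\tau_0=x_1/(2x_j)$. The integral is therefore at least
\[
w(\tau_0)\int_0^1(2\tau x_j-x_1)\tau^{-2/3}d\tau=\frac32\,w(\tau_0)(x_j-2x_1)\ge0 .
\]
Thus $I_j\ge S_j/(2y)\ge S_1/y$. Now (\ref{tree}) gives $R\ge\sum_{k\ge2}x_kS_1/y=S_1$, which completes the proof of Statement 1.

\subsection{Symmetric states}

\subsubsection{Result}

Let $\ket{m;n}$ be the symmetric Dicke state of $n$ qubits with $m$ excitations. A general symmetric state is $\ket\psi=\sum_m\alpha_m\ket{m;n}$. All its qubits have the same determinant $d_0$ and entropy $S=f(d_0)$, and $R\le S$. Introduce
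\[
\Delta(\mu)=\frac{\ln(1+\mu)}\mu+\frac{\ln^2(1+\mu)}{8\mu\ln2}.
\]

\medskip\noindent\textbf{Statement 2.} {\it (a) For a Dicke state with $0<m<n$,
\begin{equation}\label{Dicke}
R\ge\big[1-\Delta(\mu)\big]H(m/n),\qquad\mu=m(n-m)/n .
\end{equation}
(b) For every symmetric state, $R\ge S-\Delta\big((n-1)/8\big)$.\\
(c) There is an absolute constant $\gamma>0$ such that $R\ge\gamma S$ for every $n\ge2$ and every symmetric state.}
\medskip

For $m\le n/2$ one has $\mu\ge m/2$, so (\ref{Dicke}) is optimal up to a relative error $O(m^{-1}\log^2m)$. In particular the balanced Dicke state yields $1-O(n^{-1}\log^2n)$ states $GHZ$ per copy. Combing gives it a rate of at most $1/(n-1)$.

\subsubsection{Measuring the qubits one by one}

The parties choose a uniformly random public order. Formally this is a measurement with operators proportional to the identity. Then they measure their qubits in this order with rank-one operators, which may depend on the position and on the earlier outcomes. The unmeasured qubits remain in a symmetric pure state.

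Let $\bar S_t$ and $\bar d_t$ be the mean entropy and determinant of an unmeasured qubit after $t$ measurements. The sequence $\bar S_t$ is nonincreasing, $\bar S_{n-1}=0$, and $\bar S_t\le f(\bar d_t)$ by concavity. Party $k$ has position $t$ and party $j$ a later one with probability $(n-t)/[n(n-1)]$. So (\ref{tree}) gives
\begin{equation}\label{seq}
R\ge\sum_{t=1}^{n-1}\frac{n-t}{n-1}(\bar S_{t-1}-\bar S_t)=\frac1{n-1}\sum_{t=1}^{n-1}(S-\bar S_t).
\end{equation}
It remains to make the unmeasured qubits pure quickly. That measuring a part of a symmetric state does so is the idea behind quantum de Finetti theorems \cite{CKMR}. Below the measured qubits are numbered $1,2,\dots$, qubit $n$ is unmeasured, and $\E$ is the mean over the outcomes.

\subsubsection{Dicke states and a general estimate}

Put $\sigma^-=\ket0\bra1$ and $\sigma^+=\ket1\bra0$. The {\it equatorial} measurement has outcomes $v\in\{\pm1,\pm i\}$ and elements $E_v=(1+v^*\sigma^-+v\sigma^+)/4$, so that $\sum_vvE_v=\sigma^-$.

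Let $z$ and $p'$ be the values of $\mean{\sigma_n^-}$ and $\mean{\sigma_n^+\sigma_n^-}$ conditioned on the outcomes. The determinant of qubit $n$ is $p'(1-p')-|z|^2$. If the initial one-qubit state is diagonal, concavity of $p'(1-p')$ gives, for any measurements,
\begin{equation}\label{dz}
\bar d_t\le d_0-\E|z|^2 .
\end{equation}

In $\ket{m;n}$ one has $\mean{\sigma_i^+\sigma_j^-}=a=\mu/(n-1)$ for $i\ne j$, and $d_0=\mu/n\le a$. After $t$ equatorial measurements put $V=v_1+\dots+v_t$. Then $\E V^*z=ta$ and $\E|V|^2=t+t(t-1)a$. By the Cauchy--Schwarz inequality,
\[
\E|z|^2\ge\frac{ta^2}{1+(t-1)a}\ge\frac{ta\,d_0}{1+ta},\qquad\text{so}\qquad\bar d_t\le\frac{d_0}{1+ta}.
\]
We bound the sum in (\ref{seq}) by an integral and use (\ref{F4}):
\[
S-R\le\int_0^1f\Big(\frac{d_0}{1+\mu u}\Big)du\le S\int_0^1\frac{1+\frac14\log(1+\mu u)}{1+\mu u}\,du=S\,\Delta(\mu).
\]
This proves (a).

For (b) use the {\it Pauli} measurement. Its outcomes are the six unit vectors $\mathbf v$ along the coordinate axes, and its elements are $(1+\mathbf v\cdot\boldsymbol\sigma)/6$. In any symmetric state $\mean{\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j}=1$ for $i\ne j$. Let $\mathbf V=\mathbf v_1+\dots+\mathbf v_t$, and let $\mathbf r$ be the conditional Bloch vector of qubit $n$. Then $\E\,\mathbf V\cdot\mathbf r=t/3$ and $\E|\mathbf V|^2=t+t(t-1)/9$. Hence $\E|\mathbf r|^2\ge t/(t+8)$, or
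\begin{equation}\label{Pauli}
\bar d_t\le\frac2{t+8}=\frac{1/4}{1+t/8}.
\end{equation}
The same integral, with $1/4$ in place of $d_0$ and $(n-1)/8$ in place of $\mu$, proves (b).

\subsubsection{A universal fraction}

Part (b) says nothing when $S$ is very small, and (c) needs a separate argument. Put $t=\lceil n/3\rceil$. We show that there are absolute constants $\kappa>0$ and $n_0$ such that, for $n\ge n_0$, suitable measurements on two blocks of $t$ qubits give
\begin{equation}\label{goal}
\bar d_{2t}\le(1-\kappa)d_0 .
\end{equation}
Then (\ref{F4}) and (\ref{seq}) imply
\[
R\ge\frac{n-2t}{n-1}\big[1-(1-\kappa)^{2/3}\big]S .
\]
For $n<n_0$ the last term of (\ref{seq}) gives $R\ge S/(n-1)$. Together these bounds prove (c).

Apply one unitary to all qubits so that the one-qubit state is $\mathrm{diag}(1-p,p)$ with $p\le1/2$. We may assume $p>0$. If $p\ge1/5$ and $n\ge40$, then (\ref{Pauli}) gives $\bar d_{2t}\le3/n\le d_0/2$. So let $p<1/5$, and hence $p\le1.25\,d_0$.

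The mean number of excitations is $\bar m=\sum_mm|\alpha_m|^2=np$. Put $K=600$. Measure the first block in the basis $\ket0,\ket1$, and let $J$ be the number of excitations found. There are two cases.

{\it Case 1: $\sum_{m>K}m|\alpha_m|^2\ge\bar m/2$.} Apply the Pauli measurement to the second block. The event $J\ge40$ has probability at most $tp/40\le np/80$. Given this event, the mean determinant is at most $6/n$ by (\ref{Pauli}). For $J<40$ we bound the determinant by $p'$. This gives
\[
\bar d_{2t}\le0.075\,p+\sum_m\frac mn|\alpha_m|^2P_m,
\]
where $P_m$ is the probability of $J<40$ in $\ket{m;n}$, given that qubit $n$ is excited.

Under this condition $J$ is hypergeometric, with mean $\nu=(m-1)t/(n-1)$ and variance at most $\nu$. For $m>K$ we have $\nu\ge200$, and Chebyshev's inequality gives $P_m\le\nu/(\nu-40)^2<0.01$. Therefore $\bar d_{2t}\le(0.075+0.5+0.01)p\le0.75\,d_0$.

{\it Case 2: $\sum_{m\le K}m|\alpha_m|^2\ge\bar m/2$.} Apply the equatorial measurement to the second block, and define $\epsilon\ge0$ by $\E|z|^2=\epsilon^2p$. Because of (\ref{dz}) and $p\ge d_0$, it suffices to bound $\epsilon$ from below by a constant. In what follows $n$ is large, and $C$ denotes positive absolute constants that may change from line to line.

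Let $\Pi$ be the projector on $J=0$. For a set $U$ of $u\le K$ qubits outside the first block put $\sigma_U^\pm=\prod_{i\in U}\sigma_i^\pm$. For $m\ge u$, the probability that $U$ is fully excited and $J=0$ in $\ket{m;n}$ is at most $(m/n)^u(2/3)^{m-u}$. So for all $m$, and hence also for $\psi$,
\begin{equation}\label{norm}
\|\Pi\sigma_U^-\ket{m;n}\|^2\le Cn^{-u},\qquad\|\Pi\sigma_U^-\ket\psi\|^2\le Cn^{-u}.
\end{equation}

For $0\le l\le K$ introduce the functions of the outcomes
\[
g_l=\mathbf 1_{J=0}\sum_{|T|=l}\ \prod_{i\in T}v_i ,
\]
where $T$ runs over subsets of the second block. In $\E|g_l|^2$ a pair $T,T'$ with $|T\setminus T'|=u$ contributes $\mean{\sigma^+_{T'\setminus T}\Pi\sigma^-_{T\setminus T'}}$. By (\ref{norm}) its modulus is at most $Cn^{-u}$, and there are at most $n^{l+u}$ such pairs. Thus $\E|g_l|^2\le Cn^l$, and
\begin{equation}\label{CS}
|\E g_lz|,\ |\E g_l^*z|\le Cn^{(l-1)/2}\,\epsilon\sqrt{\bar m}.
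\end{equation}

We use (\ref{CS}) twice. First, $\E g_1^*z=t\mean{\Pi\sigma_i^+\sigma_n^-}$ for any $i$ in the second block. By symmetry this mean value is the probability that qubit $n$ is excited, qubit $i$ is not, and $J=0$. In $\ket{m;n}$ with $m\le K$ this probability is at least $m/(Cn)$. The assumption of Case 2 then gives $\E g_1^*z\ge\bar m/C$, and
\begin{equation}\label{first}
\sqrt{\bar m}\le C\epsilon .
\end{equation}
If $\bar m\ge1/2$ we are done. Otherwise $|\alpha_0|^2\ge1-\bar m\ge1/2$.

Second, for $1\le u\le K$ and a set $U$ of $u$ qubits outside the first block,
\[
\E g_{u-1}z=\binom t{u-1}\sum_{m\ge0}\alpha_m^*\alpha_{m+u}\,\bra{m;n}\Pi\sigma_U^-\ket{m+u;n}.
\]
The matrix element with $m=0$ equals $\binom nu^{-1/2}\ge n^{-u/2}$. The others are at most $Cn^{-u/2}$ by (\ref{norm}). Moreover $\sum_{m\ge1}|\alpha_m\alpha_{m+u}|\le\bar m$ and $\binom t{u-1}\ge n^{u-1}/C$. Comparing with (\ref{CS}) and using (\ref{first}), we get
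\[
|\alpha_u|\le C\big(\epsilon\sqrt{\bar m}+\bar m\big)\le C\epsilon\sqrt{\bar m}.
\]
Hence $\bar m/2\le\sum_{u\le K}u|\alpha_u|^2\le C\epsilon^2\bar m$, and $\epsilon$ is bounded below. This proves (\ref{goal}) and Statement 2.

\section{Applications}

\subsection{Key distribution and secret sharing}

Measuring a $GHZ$ state in the basis $\ket0,\ket1$ gives one bit of key common to all parties. Measuring $\sigma_x$ instead gives one party a bit that the others can recover only all together \cite{HBB}. So our lower bounds hold for both tasks.

A common key is in particular a key between one party and the rest, and for a pure state its rate is at most the entropy of that party \cite{DW}. Therefore Statements 1 and 2, with their upper bounds, hold for the optimal common key rate too. For $W_n$ this rate is of order $(\log n)/n$. The protocol of Grasselli et al \cite{GKB} has the rate $1-H(1/2-1/n)$, which is of order $1/n^2$.

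For three parties fewer than $4.36$ qubits are spent per bit of a key or of a shared secret. This figure assumes a known pure state and collective operations. The figures 12 and 24 quoted in Ref. \cite{GT} refer to much simpler devices and include random choices of basis that test for an eavesdropper.

\subsection{Protocols without quantum memory}

Could the factor $\log n$ be obtained by a better choice of basis in the theorem of Ref. \cite{VC}? The answer is no.

\medskip\noindent\textbf{Statement 3.} {\it Let each party measure every copy of $W_n$ separately with a fixed measurement, and let all further processing be classical. Then the common key rate is less than $2.43/(n-1)$.}
\medskip

This covers the rate of Ref. \cite{VC} in every product basis, since that rate is the key capacity of the outcomes. The lower bound in (\ref{main}) is larger for all $n\ge12$.

To prove the statement, let $X_i$ be the outcomes. We may refine the measurements to rank one. By Csisz\'ar and Narayan \cite{CN} the key rate is at most
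\[
\frac1{n-1}\sum_{i=2}^nI(X_i:X_1\dots X_{i-1}).
\]
The groups $A=\{1,\dots,i-1\}$ and $B=\{i+1,\dots,n\}$ act as two qubits with weights $x_A=(i-1)/n$ and $x_B=(n-i)/n$. Their concurrence is $2\sqrt{x_Ax_B}$, so their entanglement of formation is $f(x_Ax_B)$ \cite{Wootters}. The measurement of party $i$ decomposes the state of $AB$ into pure states. As in Ref. \cite{KW}, the Holevo bound then gives
\[
I(X_i:X_1\dots X_{i-1})\le f\big(x_A(1-x_A)\big)-f(x_Ax_B)=\int_{(i-1)/n}^{i/n}x_Af'\big(x_A(1-u)\big)du .
\]
By (\ref{F3}), $f'(d)\ln2\le2-\ln4d$. Also $x(2-\ln4x)\le e/4$. So the integrand is at most $[e/4-\ln(1-u)]/\ln2$, and the sum over $i$ is at most $(1+e/4)/\ln2<2.43$.

\subsection{Teleportation}

A three-party $GHZ$ channel transmits an unknown state $\alpha\ket{01}+\beta\ket{10}$ to two receivers with local recovery operators \cite{GT}. By (\ref{main}), the standard $W_3$ state does the same at a rate of at least $\frac34H(1/3)$ per copy, with vanishing error. Neither a special member of the $W$ class nor a non-local operation of the receivers is needed in this limit.

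\section{Conclusions}

For the $W$ class and for all symmetric states of qubits, the smallest one-party entropy determines the $GHZ$ rate up to a constant factor that does not depend on the number of parties. The factor is less than two for the $W$ class. It equals one when the weakest party has at most half the entropy of every other party, and it tends to one for Dicke states with many excitations.

The exact rate of $W_n$ remains open, since the two sides of (\ref{main}) differ by $2(n-1)/n$. The constant $\gamma$ given by our proof is very small, and we have not tried to optimize it. The schemes also need quantum memory and decoding of long blocks, and it would be useful to know how much of the gain survives with short blocks and losses.

\begin{thebibliography}{99}
\bibitem{Dur} W. D\"ur, G. Vidal, J. I. Cirac, Phys. Rev. A {\bf 62}, 062314 (2000).
\bibitem{GT} V. N. Gorbachev, A. I. Trubilko, {\it On multiparticle $W$ states, their implementations and applications in quantum information problems}, arXiv preprint (March 2005).
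\bibitem{Bennett} C. H. Bennett, S. Popescu, D. Rohrlich, J. A. Smolin, A. V. Thapliyal, Phys. Rev. A {\bf 63}, 012307 (2000).
\bibitem{SVW} J. A. Smolin, F. Verstraete, A. Winter, Phys. Rev. A {\bf 72}, 052317 (2005).
\bibitem{Yang} D. Yang, J. Eisert, Phys. Rev. Lett. {\bf 103}, 220501 (2009).
\bibitem{Streltsov} A. Streltsov, C. Meignant, J. Eisert, Phys. Rev. Lett. {\bf 125}, 080502 (2020).
\bibitem{VC} P. Vrana, M. Christandl, IEEE Trans. Inf. Theory {\bf 65}, 5945 (2019).
\bibitem{SW1} F. Salek, A. Winter, {\it Multi-user distillation of common randomness and entanglement from quantum states}, arXiv:2008.04964.
\bibitem{SW2} F. Salek, A. Winter, IEEE Trans. Inf. Theory {\bf 71}, 4374 (2025).
\bibitem{FL} B. Fortescue, H.-K. Lo, Phys. Rev. Lett. {\bf 98}, 260501 (2007).
\bibitem{HSW} A. S. Holevo, IEEE Trans. Inf. Theory {\bf 44}, 269 (1998); B. Schumacher, M. D. Westmoreland, Phys. Rev. A {\bf 56}, 131 (1997).
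\bibitem{DHW} I. Devetak, A. W. Harrow, A. Winter, IEEE Trans. Inf. Theory {\bf 54}, 4587 (2008).
\bibitem{KT} S. K\i nta\c s, S. Turgut, J. Math. Phys. {\bf 51}, 092202 (2010).
\bibitem{Wiseman} H. M. Wiseman, Phys. Rev. Lett. {\bf 75}, 4587 (1995).
\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison, R. Renner, Commun. Math. Phys. {\bf 273}, 473 (2007).
\bibitem{HBB} M. Hillery, V. Bu\v zek, A. Berthiaume, Phys. Rev. A {\bf 59}, 1829 (1999).
\bibitem{DW} I. Devetak, A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
\bibitem{GKB} F. Grasselli, H. Kampermann, D. Bru\ss, New J. Phys. {\bf 21}, 123002 (2019).
\bibitem{CN} I. Csisz\'ar, P. Narayan, IEEE Trans. Inf. Theory {\bf 50}, 3047 (2004).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
\bibitem{KW} M. Koashi, A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).
\end{thebibliography}

\end{document}
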